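\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\e{\varepsilon}
\def\la{\lambda}
\def\Reg{\mathsf{Reg}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Exact rate for the three-halves variation]{The exact rate of convergence for the three-halves variation of directed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dauvergne, Sarkar and Vir\'ag proved that the $3/2$-variation of geodesics in the directed landscape, and the cubic variation of their weights, converge almost surely along some sequence of mesh sizes. We remove the subsequence and find the exact rate. Almost surely, for all geodesics at once and up to their endpoints, the upper envelope of the error at mesh $\e$ is a positive constant times $\sqrt{\e\log(1/\e)}$.

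At a given mesh, the error has order $\sqrt\e$ and a nondegenerate Brownian limit.

The main ingredient is a decorrelation estimate along geodesics with the optimal exponent $2/3$.
\end{abstract}

\maketitle

\section{Introduction}

The directed landscape $\cL$ of Dauvergne, Ortmann and Vir\'ag \cite{DOV} is the scaling limit of last passage percolation in the Kardar--Parisi--Zhang class. It assigns a random weight $\cL(x,s;y,t)$ to each pair of space-time points with $s<t$, and $\cL(p;r)\ge \cL(p;q)+\cL(q;r)$. A continuous function $\gamma:[s,t]\to\R$ is a \textbf{geodesic} if equality holds for any three points of its graph. Its \textbf{weight function} is $W_\gamma(r)=\cL(\gamma(s),s;\gamma(r),r)$, with $W_\gamma(s)=0$. For an interval $J=[a,a+\e]\subset[s,t]$, the \textbf{rescaled segment}
\[
\gamma^J(r)=\Big(\frac{\gamma(a+r\e)-\gamma(a)}{\e^{2/3}},\ \frac{W_\gamma(a+r\e)-W_\gamma(a)}{\e^{1/3}}\Big),\qquad r\in[0,1],
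\]
belongs to the space $\cC$ of continuous maps $\omega=(\omega_1,\omega_2):[0,1]\to\R^2$, with the uniform norm $|\omega|$. For $f:[s,t]\to\R$, set
\[
V_{\alpha,\e}(f)=\sum_{k\in\Z:\ [k\e,(k+1)\e]\subset[s,t]}|f((k+1)\e)-f(k\e)|^\alpha .
\]

Dauvergne, Sarkar and Vir\'ag \cite{DSV} showed that short interior segments of a geodesic converge in law to a random element $\Gamma$ of $\cC$, built from Brownian-Bessel boundary conditions. Let $\nu=\E|\Gamma_1(1)|^{3/2}$ and $\mu=\E|\Gamma_2(1)|^3$. Their Theorem 1.3 gives a sequence $\e_n\to0$ along which, almost surely,
\[
V_{3/2,\e_n}(\gamma)\to\nu(t-s),\qquad V_{3,\e_n}(W_\gamma)\to\mu(t-s)
\]
for all interior pieces $\gamma:[s,t]\to\R$ of leftmost geodesics. The sequence is not explicit and there is no rate. Their Problem 3 asks for almost sure convergence along an arbitrary fixed sequence. We prove convergence as $\e\to0$ through all real values, and we identify the error exactly.

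\begin{theorem}[Law of the logarithm for variations]\label{t:main}
There are constants $\rho_1,\rho_2\in(0,\infty)$ such that almost surely, every geodesic $\gamma:[s,t]\to\R$ satisfies
\[
\limsup_{\e\to0}\frac{V_{3/2,\e}(\gamma)-\nu(t-s)}{\sqrt{2(t-s)\,\e\log(1/\e)}}=\rho_1,\qquad
\limsup_{\e\to0}\frac{V_{3,\e}(W_\gamma)-\mu(t-s)}{\sqrt{2(t-s)\,\e\log(1/\e)}}=\rho_2 .
\]
The corresponding lower limits are $-\rho_1$ and $-\rho_2$.
\end{theorem}

The logarithm is not iterated. Two grids fall out of phase once their values of $1/\e$ differ by order one, so there are about $n$ essentially different sums with $1/\e\in[n,2n]$. The same effect governs the maximum of a periodogram \cite{ACH}.

Each individual sum has Gaussian fluctuations. By a \textbf{fixed geodesic} we mean the almost surely unique geodesic between deterministic points $(x,s)$ and $(y,t)$. Its \textbf{tilt} is $\theta=|y-x|/(t-s)^{2/3}$.

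\begin{theorem}[Brownian fluctuations]\label{t:clt}
There are finite constants $\sigma_i\ge\rho_i$ with the following property. For any fixed geodesic $\pi:[s,t]\to\R$, the processes
\[
\frac{V_{3/2,\e}(\pi|_{[s,s+r]})-\nu r}{\sigma_1\sqrt\e}\qquad\text{and}\qquad
\frac{V_{3,\e}(W_\pi|_{[s,s+r]})-\mu r}{\sigma_2\sqrt\e},\qquad r\in[0,t-s],
\]
each converge in law to standard Brownian motion in the uniform topology as $\e\to0$.
\end{theorem}

The constants are expressed through covariances of the bi-infinite geodesic in \eqref{e:constants}.

Both theorems rest on a quantitative form of the asymptotic independence found in \cite{DSV}. Call $\phi:\cC\to\R$ a \textbf{test function} if it is continuous, $|\phi(\omega)|\le(1+|\omega|)^3$, and $\phi(-\omega_1,\omega_2)=\phi(\omega_1,\omega_2)$. For a fixed geodesic $\pi$ on $[s,t]$ and $s<a<b<t$, let $\cG_{a,b}$ be generated by the geodesics $\pi|_{[s,a]}$, $\pi|_{[b,t]}$ and their weight functions.

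\begin{theorem}[Decorrelation along a geodesic]\label{t:decor}
Let $\pi$ be a fixed geodesic of tilt $\theta$, let $\phi$ be a test function, and let $p,l\ge1$. If the interval $J\subset(a,b)$ is at distance at least $l|J|$ from both $a$ and $b$, then
\[
\big\|\E[\phi(\pi^J)\mid\cG_{a,b}]-\E\phi(\Gamma)\big\|_p\le C_p\big((1+\theta)\log(2+l)\big)^C\,l^{-2/3}.
\]
Here $C$ is universal and $C_p$ depends only on $p$.
\end{theorem}

The exponent $2/3$ is optimal. With a larger one, summing $\phi(\omega)=\omega_2(1)$ over a fine partition of $[0,1]$ would give $\E\cL(0,0;0,1)=0$, but the Tracy--Widom mean is negative. What matters for Theorems \ref{t:main} and \ref{t:clt} is that $2/3>1/2$.

Section \ref{s:local} proves a version of Theorem \ref{t:decor} for Brownian boundary conditions. There the first correction to the Brownian-Bessel law is odd under reflection, so test functions do not see it. Section \ref{s:decor} shows that conditioning on the distant parts of the geodesic amounts to placing barriers below the boundary conditions, and that these barriers rarely come close. Sections \ref{s:gauss}--\ref{s:var} deduce the two limit theorems.

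\medskip
\noindent{\bf Related work.}
We know of no earlier rate of convergence or fluctuation theorem for these variations. In exponential last passage percolation, Martin, Sly and Zhang \cite{MSZ} proved a law of large numbers for the environment along a geodesic. Like them, we use the duality between geodesics and competition interfaces. It was developed on the lattice by Pimentel \cite{P}, among others, and carried to the landscape by Bhatia \cite{B}; see also Rahman and Vir\'ag \cite{RV}. Dunlap and Sorensen \cite{DS} found Brownian-Bessel invariant measures for the KPZ fixed point seen from a shock.

Our barriers come from the description of the Airy sheet by Dauvergne and Vir\'ag \cite{DV} and the Gibbs property of Corwin and Hammond \cite{CH}. Related running maximum formulas were used by Sarkar and Vir\'ag \cite{SV} and by Ganguly and Hegde \cite{GH}. Tassopoulos and Sarkar \cite{TS} recently proved that geodesic increments after different interior times have equivalent laws. They raise an Airy process by a plateau, a device that we also use, in quantitative form. The martingale arguments in Section \ref{s:gauss} follow Maxwell and Woodroofe \cite{MW}, Peligrad, Utev and Wu \cite{PUW}, and McLeish \cite{McL}.

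\section{Preliminaries}\label{s:prelim}

Positive constants $C,c$ may change from line to line. Brownian motions and bridges have variance $2$ unless called standard. Throughout, $B$ is a standard two-sided Brownian motion and $R$ is an independent standard two-sided Bessel-$3$ process.

We use the following facts from \cite{DOV}, which are collected in \cite[Section 2]{DSV}. The landscape is independent over disjoint time intervals and obeys the metric composition law. It is invariant under translations, shears, $1{:}2{:}3$ scaling, time reversal and spatial reflection (see also \cite[Proposition 1.23]{DV}). The \textbf{Airy sheet} is $\cS(x,y)=\cL(x,0;y,1)$. The field $\cS(x,y)+(x-y)^2$ is stationary, with Tracy--Widom marginals. There is a random $\Xi$ with $\P(\Xi>a)\le Ce^{-ca^{3/2}}$ such that this field has modulus of continuity $\Xi\sqrt{r\log(1+1/r)}$ on $[0,1]^2$, and for all $u=(x,s;y,s+\tau)$,
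\begin{equation}\label{e:shape}
\Big|\cL(u)+\frac{(x-y)^2}{\tau}\Big|\le\Xi\,\tau^{1/3}\log^{4/3}\Big(\frac{2(\|u\|+2)^{3/2}}{\tau}\Big)\log^{2/3}(\|u\|+2).
\end{equation}
Leftmost geodesics exist between all pairs of points, and geodesics are ordered according to their endpoints. The geodesic from $(0,0)$ to $(0,1)$ leaves $[-a,a]$ with probability at most $Ce^{-ca^3}$. We also need three almost sure statements.
\begin{enumerate}
\item[(G1)] If the endpoints of geodesics on a common time interval converge to a pair joined by a unique geodesic, then the geodesics and their weight functions converge uniformly \cite[Lemma 3.1 and proof of Theorem 6.6]{DSV}.
\item[(G2)] The restriction of any geodesic to a compact interval in the interior of its domain is the only geodesic between its endpoints \cite{B,D}. It is therefore part of a geodesic with rational endpoints \cite[Corollary 3.5]{DSV}.
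\item[(G3)] For $z_1<z_2$, the function $\cS(z_2,\cdot)-\cS(z_1,\cdot)$ is nondecreasing. For fixed $z_1,z_2$ it is locally constant on a dense open set \cite{BGH1,BGH2}.
\end{enumerate}
A geodesic from $(f,s)$ to $(g,t)$ is a geodesic whose endpoints maximize $f(x)+\cL(x,s;y,t)+g(y)$. For $f,g$ independent of $\cL$, it is almost surely unique whenever the set of maximizers is nonempty and bounded \cite[Lemma 6.1]{DSV}.

\begin{theorem}[Theorems 1.1 and 1.2, \cite{DSV}]\label{t:dsv}
Let $\pi$ be the geodesic from $p=(0,-T)$ to $q=(0,T)$, and let $J=[a,b]$ be fixed.
\begin{enumerate}
\item[(i)] Recenter space at the maximizer of $\cL(p;\cdot,a)+\cL(\cdot,b;q)$, and normalize both profiles to vanish there. As $T\to\infty$, the two profiles, the landscape on $J$, and $\pi|_J$ with its weight function converge jointly in law, uniformly on compact sets. The limits are $B-R$, $-B-R$, an independent landscape, and its geodesic from $(B-R,a)$ to $(-B-R,b)$ with its weight function. The limit of $\pi^J$ is $\Gamma$.
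\item[(ii)] Uniformly in $T$ and $J\subset[-T,T]$, we have $\P(|\pi_1^J(1)|>k)+\P(|\pi_2^J(1)|>k^2)\le Ce^{-ck^3}$.
\end{enumerate}
\end{theorem}

By (ii), dyadic chaining and shear invariance, any fixed geodesic satisfies
\begin{equation}\label{e:tails}
\P\big(|\pi^J|>a(1+\theta)^2\big)\le Ce^{-ca}.
\end{equation}
By (i), every rescaled segment of $\Gamma$ has the law of $\Gamma$. So $\Gamma$ extends to a process $\Gamma_\infty$ on $\R$ with the same property. This is the bi-infinite geodesic of \cite[Section 11]{DSV}, together with its weight.

The next two lemmas are standard; compare \cite{GZ} and \cite{HP}.

\begin{lemma}\label{l:modulus}
Almost surely, every geodesic $\gamma$ satisfies $\sup_J|\gamma^J|/\log^2(2+1/|J|)<\infty$.
\end{lemma}

\begin{proof}
The graph of $\gamma$ is bounded. By \eqref{e:shape} and additivity of weights, at the midpoint of an interval of length $\tau$ the path differs from the average of its end values by $O(\tau^{2/3}\log^{2/3}(2+1/\tau))$. Dyadic chaining gives the same bound for the increments of $\gamma$. Then \eqref{e:shape} bounds those of $W_\gamma$.
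\end{proof}

\begin{lemma}\label{l:mixing}
Let $U_1,U_2,U_3$ be closed intervals or half-lines at mutual distance at least $d$. The joint law of the restrictions of $\cL$ to pairs of points in $U_i\times[0,1]$, $i=1,2,3$, is within total variation distance $Ce^{-cd^3}$ of the product of its marginals.
\end{lemma}

\begin{proof}
Rescaled exponential last passage percolation converges to $\cL$, jointly with its geodesics \cite{DV}. For each point $x$ trisecting one of the two gaps, consider the lattice geodesic from $(x,0)$ to $(x,1)$. If all four stay within $d/10$ of their starting points, then by planarity the passage times in question are attained by paths that avoid the midlines of the gaps. These restricted passage times are independent for different $i$. Finally, total variation distance is lower semicontinuous under weak convergence.
\end{proof}

We use the duality of \cite{P,B} in the following form.

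\begin{proposition}[Duality]\label{p:dual}
Let $g$ be a two-sided Brownian motion independent of $\cL$. Put $h_1=-g$ and $h_r(x)=-\max_y(\cL(x,r;y,1)+g(y))$ for $0\le r<1$. Then $h_0-h_0(0)$ is a two-sided Brownian motion. On a larger probability space there is a landscape $\hat\cL$ on the time interval $[0,1]$, independent of $h_0-h_0(0)$, such that almost surely
\begin{equation}\label{e:dual1}
h_r(y)=\max_u\big(h_0(u)+\hat\cL(u,0;y,r)\big).
\end{equation}
Moreover, whenever the geodesic $\gamma$ from a point $(x,0)$ to $(g,1)$ is unique, for $r\in\Q\cap(0,1]$ we have
\begin{equation}\label{e:dual2}
\gamma(r)=\tfrac12(y_r^-+y_r^+),\qquad W_\gamma(r)=h_r(\gamma(r))-h_0(x).
\end{equation}
Here $y_r^-$ is the supremum of the $y$ for which all maximizers in \eqref{e:dual1} are less than $x$, and $y_r^+$ is the infimum of the $y$ for which they all exceed $x$.
\end{proposition}

\begin{proof}
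We recall the derivation. Let $H$ be the Busemann function of exponential last passage percolation in direction $(1,1)$, so that $H(v)=\omega_v+\max_iH(v+e_i)$. Set $\hat\omega_v=\min_iH(v-e_i)-H(v)$. By the Burke property \cite{BCS,Sep}, $\hat\omega$ has the law of $\omega$. Along an antidiagonal $H$ is a centered random walk, whose increments are independent of $\omega$ below the antidiagonal and of $\hat\omega$ above it. Since $-H(v)=\hat\omega_v+\max_i(-H(v-e_i))$, the function $-H$ evolves by last passage in $\hat\omega$. The forward $\omega$-geodesic steps from $v$ to $v+e_1$ exactly when the backward $\hat\omega$-geodesic steps from $v+e_1+e_2$ to $v+e_2$. So the two families do not cross after a shift by $(\frac12,\frac12)$.

Take a joint subsequential scaling limit, using \cite{DV} and the tightness of rescaled exit points \cite{BCS}. This gives \eqref{e:dual1}. It also shows, for rational $x',y,r$, that the geodesic $\gamma_{x'}$ from $(x',0)$ has $\gamma_{x'}(r)\ge y$ if the maximizer in \eqref{e:dual1} is less than $x'$, and $\gamma_{x'}(r)\le y$ if it exceeds $x'$. If $\gamma$ is unique, then $\gamma_{x'}\to\gamma$ as $x'\to x$ from either side. As maximizers are monotone in $y$, this gives $y_r^-=y_r^+=\gamma(r)$. The formula for $W_\gamma$ is additivity along $\gamma$.
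\end{proof}

Let $\cA_1>\cA_2>\cdots$ be the parabolic Airy line ensemble. Let $\cF_N$ be generated by $\cA_2,\cA_3,\dots$ and by $\cA_1$ off $(-N,N)$. The Brownian Gibbs property \cite{CH} says that given $\cF_N$, the line $\cA_1$ on $[-N,N]$ is a Brownian bridge conditioned to stay above $\cA_2$.

By \cite[Theorem 1.21 and Definition 1.22]{DV}, the Airy sheet can be realized as a function of $\cA$, with $\cS(0,\cdot)=\cA_1$. For each $z>0$, almost surely
\[
\cS(z,x)-\cS(z,y)=\lim_{k\to\infty}\big(Q_k(x,1)-Q_k(y,1)\big)\qquad\text{for all }x,y,
\]
where $Q_k(x,i)$ is the last passage value across $\cA$ from $(-\sqrt{k/(2z)},k)$ to $(x,i)$. The function $\cS(-z,-\,\cdot)$ is obtained in the same way from $\cA(-\,\cdot)$.

\begin{lemma}[Barriers]\label{l:barrier}
For $z\ne0$ and $N>0$ there is an $\cF_N$-measurable $H_z:[-N,N]\to[-\infty,\infty)$ such that almost surely, for all $x\in[-N,N]$,
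\begin{equation}\label{e:barrier}
\cS(z,x)-\cA_1(x)=\begin{cases}\sup_{-N\le u\le x}(H_z-\cA_1)(u),&z>0,\\ \sup_{x\le u\le N}(H_z-\cA_1)(u),&z<0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By symmetry take $z>0$. The increments of $\cS(z,\cdot)$ on $(-\infty,-N]$ are $\cF_N$-measurable. By ergodicity of the Airy process, so is $\cS(z,-N)$. Splitting a path at its jump to line $1$ gives
\[
Q_k(x,1)-\cA_1(x)=\big(Q_k(-N,1)-\cA_1(-N)\big)\vee\max_{-N\le u\le x}\big(Q_k(u,2)-\cA_1(u)\big).
\]
Set $H_z(-N)=\cS(z,-N)$, and $H_z(u)=\cS(z,-N)+\limsup_k(Q_k(u,2)-Q_k(-N,1))$ for $u>-N$. The function $Q_k(\cdot,2)-\cA_2$ is nondecreasing. Hence the maximum over $u$ is approximated by the maximum over a finite mesh, uniformly in $k$. It therefore commutes with the upper limit, which gives \eqref{e:barrier}.
\end{proof}

We will often raise $\cA_1$ by a piecewise linear function $\psi\ge0$ supported in $[-N,N]$. This preserves the order of the lines and the functions $H_z$. By the Gibbs property and the Cameron--Martin theorem, the image $\mathsf N+\psi$ of an event $\mathsf N\subset\{\cA_1>\cA_2\}$ satisfies
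\begin{equation}\label{e:CM}
\P(\mathsf N+\psi)=\E\Big[\exp\Big(-\frac12\int\dot\psi\,d\cA_1-\frac14\int\dot\psi^2\Big);\ \mathsf N\Big].
\end{equation}
In particular, the law of the raised ensemble is absolutely continuous with respect to that of $\cA$. By translation invariance, all of this applies with any fixed row $\cS(z,\cdot)$ as the top line.

\section{The Brownian-Bessel decomposition to second order}\label{s:local}

Fix a test function with $|\phi|\le1$. Given a continuous function $h$ of at most linear growth, apply \eqref{e:dual1} and \eqref{e:dual2} with $h_0=h$ and $x=0$. This produces a pair of functions on $\Q\cap(0,1]$. Evaluate $\phi$ at this pair, with value $0$ if the pair has no continuous extension, and let $\Phi(h)$ be the expectation over $\hat\cL$. Put
\[
m=\E\,\Phi(B+R).
\]
We will see in Section \ref{s:decor} that $m=\E\phi(\Gamma)$.

Define $\Phi_d$ in the same way, but with the maximum in \eqref{e:dual1} restricted to $|u-y|\le d$. In this truncated construction $y_r^\pm\in[x-d,x+d]$, so it only uses $h$ and $\hat\cL$ within distance $2d$ of $x$. Since $\phi$ is a test function, $\Phi_d(h)=\Phi_d(h(-\,\cdot))$.

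Suppose $h_0$ is a two-sided Brownian motion or $B+R$, and $L\ge1$. By \eqref{e:shape}, Gaussian tail bounds and a union bound over unit intervals,
\begin{equation}\label{e:localize}
\P\big(\text{\eqref{e:dual1} has a maximizer with }|u-y|>d\text{ for some }|y|\le10L,\ r\le1\big)\le CLe^{-cd}.
\end{equation}
In particular $|\E\Phi_d(B+R)-m|\le Ce^{-cd}$.

For an interval $I$, let $I^\dagger$ and $I^*$ be the closed concentric intervals of lengths $7|I|$ and $9|I|$.

\begin{lemma}\label{l:local}
Let $\la$ be large, $d=\la^3$, $L\ge\la^{20}$ and $I=[0,L)$. Let $f,g$ be continuous functions on a compact interval containing $I^*$, independent of $\cL$. Suppose they are deterministic off $I^*$, and that on $I^*$ they are independent Brownian bridges whose end values differ by at most $3\la\sqrt L$. Let $(X,Y)$ maximize $f(x)+\cL(x,0;y,1)+g(y)$ subject to $|x-y|\le d$. Let $\xi=\phi(\gamma^{[0,1]})$, where $\gamma$ is the leftmost geodesic from $(X,0)$ to $(Y,1)$. Then
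\[
\big|\E[\xi-m;\ X\in I]\big|\le\frac{\la^C}{L}\,\P(X\in I^\dagger)+CLe^{-\la}.
\]
\end{lemma}

A maximizer with $x\in I^\dagger$ is almost surely the only one, so ties play no role.

\begin{proof}
\textbf{Separating the outside.} For $a\in[2L,3L-10d]$ let $U=[-a,L+a]$, and call the two adjacent intervals of length $10d$ the gaps. There are at least $cL/d$ choices of $a$ with disjoint gaps. Fix one for which $X$ lies in the gaps with probability at most $CdL^{-1}\P(X\in I^\dagger)$. Forbidding $x$ to lie in the gaps changes $\E[\xi-m;X\in I]$ and $\P(X\in I)$ by at most twice this amount. So it suffices to prove the lemma for the modified problem, with $\P(X\in I)$ on the right.

Let $M_{\rm in}$ and $M_{\rm out}$ be the maxima over $x\in U$ and over $x$ beyond the gaps. From now on $X,Y,\xi$ refer to the inner problem, so the event of interest is $\{X\in I,\ M_{\rm in}>M_{\rm out}\}$. Off an event of probability $Ce^{-cd^3}$, geodesics with endpoints within $d$ of $U$ stay within $2d$ of $U$. By Lemma \ref{l:mixing}, at the same cost we may give the inner and outer problems independent landscapes.

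Let $\alpha<\beta$ be the midpoints of the gaps. Given $f,g$ on $[\alpha,\beta]$, the law of $M_{\rm out}$ depends only on their values at $\alpha$ and $\beta$. The process $g-g(\alpha)$ on $[\alpha,\beta]$ has a density with respect to Brownian motion, which is a function of $g(\beta)-g(\alpha)$ bounded by $3e^{\la^2}$. Given this process, the law of $g(\alpha)$ depends only on the same increment. After integrating out $M_{\rm out}$ and $g(\alpha)$, it remains to show that
\begin{equation}\label{e:reduced}
\big|\E[\Lambda(\xi-m);X\in I]\big|\le\la^CL^{-1}\,\E[\Lambda;X\in I]+CLe^{-\la}.
\end{equation}
Here $g$ is now a two-sided Brownian motion, and $\Lambda\in[0,3e^{\la^2}]$ is a function of $M_{\rm in}-g(\alpha)$, $g(\beta)-g(\alpha)$, $f(\alpha)$ and $f(\beta)$. Since $d=\la^3$, events of probability $CLe^{-cd}$ can be ignored in \eqref{e:reduced}.

\textbf{Passing to the dual.} By the time reversal of \eqref{e:localize}, we may drop the constraint $|x-y|\le d$. Then $\gamma$ is the unique geodesic from $(f|_U,0)$ to $(g,1)$. Apply Proposition \ref{p:dual} and write $h=h_0$. The point $X$ maximizes $f-h$ on $U$, the value $\xi$ is determined by \eqref{e:dual2} with $x=X$, and
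\[
M_{\rm in}-g(\alpha)=\max_U(f-h)+h_1(\alpha),\qquad g(\beta)-g(\alpha)=h_1(\alpha)-h_1(\beta).
\]
These expressions depend only on $f$, $\hat\cL$ and the increments of $h$, so we may normalize $h(-L)=0$. By \eqref{e:localize} we may use the truncated construction throughout. By Lemma \ref{l:mixing} we may take the parts of $\hat\cL$ within $2d$ of $\alpha$, of $I$ and of $\beta$ to be independent.

Condition on the parts of $\hat\cL$ near $\alpha$ and $\beta$, on $f$ and $h$ off $(-L,2L)$, and on the location and value of the maximum of $f-h$ on $[-L,2L]$. This fixes $\Lambda$ and the event $\{X\in I\}$. On that event, averaging over the rest of $\hat\cL$ turns $\xi$ into $\Phi_d(h(X+\cdot)-h(X))$.

\textbf{The expansion.} Before the conditioning on the maximum, $(f+h)/2$ and $(f-h)/2$ are independent standard bridges on $[-L,2L]$. Seen from its maximum, a bridge splits into two independent Bessel-$3$ bridges; see \cite[Proposition 2]{AGP}. Thus
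\[
h(X+\cdot)-h(X)=\tilde B+\tilde R,
\]
where $\tilde B$ is the increment process of a standard bridge of duration $3L$ and total increment $b$, and $\tilde R$ consists of Bessel-$3$ bridges from $0$ to heights $b_\pm$, of durations $t_\pm\in[L,2L]$. The three bridges are independent. Ignoring an event of probability $Ce^{-c\la^4}$, we have $|b|,b_\pm\le\la^2\sqrt L$.

Let $p_t$ be the standard heat kernel, $\eta=B(2d)-B(-2d)$, $\eta_\pm=R(\pm2d)$ and $s_\pm=t_\pm-2d$. On $[-2d,2d]$, the density of $(\tilde B,\tilde R)$ with respect to $(B,R)$ is
\[
\frac{p_{3L-4d}(b-\eta)}{p_{3L}(b)}\prod_\pm\Big(\frac{t_\pm}{s_\pm}\Big)^{3/2}\exp\Big(\frac{b_\pm^2}{2t_\pm}-\frac{b_\pm^2+\eta_\pm^2}{2s_\pm}\Big)\frac{\sinh(b_\pm\eta_\pm/s_\pm)}{b_\pm\eta_\pm/s_\pm}.
\]
On the event $\{|\eta|,\eta_\pm\le\la^3\}$, which has probability at least $1-Ce^{-cd}$ for $(B,R)$, this equals
\[
1+\frac{b\,\eta}{3L}+O(\la^C/L).
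\]
Reflecting the argument of $(B,R)$ preserves its law, this event and $\Phi_d(B+R)$, but changes the sign of $\eta$. So the linear term integrates to zero, both against $1$ and against $\Phi_d(B+R)$. The first fact shows that the complementary event has probability $O(\la^C/L+e^{-cd})$ for $(\tilde B,\tilde R)$. The second then gives $\E\Phi_d(\tilde B+\tilde R)=m+O(\la^C/L+e^{-cd})$, which proves \eqref{e:reduced}.
\end{proof}

\section{Decorrelation along a geodesic}\label{s:decor}

We keep $\phi$ and $m$ from Section \ref{s:local}. Let $\e\in(0,1]$, $\delta=\e^{2/3}$, let $\la$ be large, and let $K=\lceil\sqrt\la\,\rceil$. A quantity is \textbf{negligible} if it is at most $C\delta^{-C}e^{-\la^c}$ for universal $C,c$. Consider the independent fields
\[
\cS(z,x)=\cL(z,-1;x,0),\qquad T(x,y)=\cL(x,0;y,\e),\qquad\cS'(w,y)=\cL(y,\e;w,1+\e).
\]
Both $\cS$ and $\cS'$ are Airy sheets. Let $\Reg$ be the event that for all $x,y,z\in[-2K,2K]$,
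\begin{equation}\label{e:reg}
|\cS(z,x)-\cS(z,y)|\vee|\cS'(z,x)-\cS'(z,y)|\le\la\sqrt{|x-y|\vee\delta},
\end{equation}
and $|T(x,y)|\le\la^7\sqrt\delta$ if $|x-y|\le\la^3\delta$. By the bounds in Section \ref{s:prelim} and a union bound, $\P(\Reg^c)$ is negligible.

Conditioning on the position of a geodesic is singular, so we first allow only finitely many positions. Fix $N\ge2K$, a finite set $D\subset\R$ and functions $f_0,g_0:D\to\R$. Call $(x,y)\in[-N,N]^2$ \textbf{admissible} if $|x-y|\le\la^3\delta$. Let $(Z,X,Y,Z')$ maximize
\begin{equation}\label{e:discrete}
f_0(z)+\cS(z,x)+T(x,y)+\cS'(w,y)+g_0(w)
\end{equation}
over $z,w\in D$ and admissible $(x,y)$, and let $M$ be the maximum. We assume that $(Z,Z')$ is almost surely unique, as is true for Lebesgue almost every $(f_0,g_0)$. Then so is $(X,Y)$, since the rows of $\cS$ and $\cS'$ are locally Brownian. Let $\xi=\phi(\gamma^{[0,\e]})$, where $\gamma$ is the leftmost geodesic from $(X,0)$ to $(Y,\e)$. Let $E_{z,w}=\{(Z,Z')=(z,w)\}$.

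\begin{proposition}\label{p:core}
For $z,w\in D\cap[-K,K]$ we have
\[
\big|\E[\xi-m;\ E_{z,w},\ X\in[-K,K)]\big|\le\la^C\delta\,\P(E_{z,w})+e_{z,w},
\]
where $e_{z,w}\ge0$ and $\sum_{z,w}e_{z,w}$ is negligible, uniformly in $N,D,f_0,g_0$.
\end{proposition}

Fix $z,w$ and write $E=E_{z,w}$. Apply Lemma \ref{l:barrier} with the row $\cS(z,\cdot)$ as top line. Let $A=f_0(z)+\cS(z,\cdot)$, and let $F^0$ be the second line plus $f_0(z)$. Define
\[
F^+=F^0\vee\max_{\zeta\in D,\ \zeta>z}(f_0(\zeta)+H_\zeta),\qquad F^-=F^0\vee\max_{\zeta\in D,\ \zeta<z}(f_0(\zeta)+H_\zeta),\qquad F=F^+\vee F^-,
\]
\[
\Delta(x)=\sup_{u\le x}(F^+-A)(u)\vee\sup_{u\ge x}(F^--A)(u).
\]
All arguments range over $[-N,N]$. Since $A>F^0$, formula \eqref{e:barrier} gives
\begin{equation}\label{e:profile}
f(x):=\max_{\zeta\in D}\big(f_0(\zeta)+\cS(\zeta,x)\big)=A(x)+\max(\Delta(x),0),
\end{equation}
and $z$ is the only maximizer here exactly when $\Delta(x)<0$. Primes denote the same objects built from $\cS'$, $g_0$ and $w$. Then $(X,Y)$ maximizes $f(x)+T(x,y)+f'(y)$, and $E$ is the event that $\Delta(X)<0$ and $\Delta'(Y)<0$.

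We may assume $\la^{20}\delta\le1/2$, since otherwise the proposition is trivial. Let $r_0$ be the power of $2$ in $[\la^{20}\delta,2\la^{20}\delta)$. For $r\in[r_0,1]$, let $\mathsf T_r$ be the event that $E\cap\Reg$ holds, $|X|\le K+3$, and
\[
\sup_{|u-X|\le9r}\big((F-A)\vee(F'-A')\big)(u)>-4\la\sqrt r .
\]
On this event a barrier comes close at scale $r$. The next lemma assumes nothing about the shape of the barriers.

\begin{lemma}\label{l:touch}
$\P(\mathsf T_r)\le\la^Cr\,\P(E)$.
\end{lemma}

\begin{proof}
We may assume $r\le\la^{-20}$. By symmetry we only treat the part $\mathsf T$ of $\mathsf T_r$ on which $F-A$ exceeds the threshold. Put $r_1=\la^5r$ and $r_2=\la^{-8}$.

Let the plateau $\chi$ equal $\la^{-2}$ on $[-2K+1,2K-1]$, vanish off $[-2K,2K]$, and be linear in between. For $v\in r\Z$ with $|v|\le K+4$, let $\tau_v$ equal $4\la\sqrt r$ on $[v-r_1,v+r_1]$, vanish off $[v-2r_1,v+2r_1]$, and be linear in between. A tilde marks quantities computed after raising $A$ by $\chi-\tau_v\ge0$ and $A'$ by $\chi$. Let $\mathsf N_v$ be the event that both top lines lie above their second lines and the following hold.
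\begin{enumerate}
\item[(a)] $\sup_{u\le v-r_1}(F^+-A)<0$, $\ \sup_{u\ge v+r_1}(F^--A)<0$ and $\sup_{|u-v|\le r_2}(F-A)\le\la^{-2}/4$. The same is true with primes.
\item[(b)] $\sup_{|u-v|\le r_1}(F-A)>-4\la\sqrt r$.
\item[(c)] The increments of $A$ and $A'$ obey the bound in \eqref{e:reg} between any two of the points $\pm2K$, $\pm(2K-1)$, $v$, $v\pm r_1$, $v\pm2r_1$, $v\pm r_2/2$.
\item[(d)] $\tilde f(x)+T(x,y)+\tilde f'(y)<\tilde A(v)+T(v,v)+\tilde A'(v)$ for every admissible $(x,y)$ with $\tilde\Delta(x)\ge0$ or $\tilde\Delta'(y)\ge0$.
\end{enumerate}
Let $O_v=\{u:2r_1<|u-v|<r_2/2\}$, and let $\mathsf D_v$ be the event that $A+A'\le(A+A')(v)+5\la\sqrt r$ on $O_v$.

\textbf{Step 1: $\mathsf T\cap\{|X-v|\le r\}\subset\mathsf N_v\cap\mathsf D_v$.} On this event, for all $u$,
\[
f(u)+T(u,u)+A'(u)\le M=A(X)+T(X,Y)+A'(Y).
\]
With $\Reg$ and $A\vee F\le f$, this gives $\mathsf D_v$, and also $F-A\le C\la^{-3}$ within $r_2$ of $v$. The primed bound is symmetric. The rest of (a) follows from $\Delta(X),\Delta'(Y)<0$. Conditions (b) and (c) are immediate.

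For (d), note that $\tilde f\le f+\la^{-2}$ and $\tilde f'\le f'+\la^{-2}$ everywhere. Suppose $\tilde\Delta(x)\ge0$. Since $\Delta(X)<0$, only points $u$ between $X$ and $x$ contribute to the supremum defining $\tilde\Delta(x)$. At such points $\chi(u)\ge\chi(x)$. Hence $\tilde f(x)\le f(x)+4\la\sqrt r$, and the primed case is the same. So the left side of (d) is at most $M+\la^{-2}+4\la\sqrt r$. The right side is at least $M+2\la^{-2}-9\la\sqrt r$, which is larger.

\textbf{Step 2: $\P(\mathsf N_v\cap\mathsf D_v)\le\la^Cr\,\P(\mathsf N_v)$.} Condition on $T$ and on both line ensembles, except for the values of $A,A'$ on $O_v$. If (a) holds, then $\tilde\Delta,\tilde\Delta'<0$ within $r_2$ of $v$. So (d) only concerns pairs with $|x-v|,|y-v|>r_2/2$. Neither the set of these pairs nor the values $\tilde f(x),\tilde f'(y)$ depend on $A,A'$ on $O_v$. Therefore $\mathsf N_v$ is an increasing event, while $\mathsf D_v$ is decreasing.

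In the L\'evy construction, a Brownian bridge is an increasing function of independent variables. By the Harris inequality, $\mathsf N_v$ and $\mathsf D_v$ are negatively correlated for free bridges. As $\mathsf N_v$ includes the Gibbs constraint, the conditional probability of $\mathsf N_v\cap\mathsf D_v$ is at most that of $\mathsf N_v$ times the free probability of $\mathsf D_v$. A bridge of duration $t$ with ends at depths $a,b$ below a level stays below it with probability at most $Cab/t$. By (c), on each of the two components of $O_v$ this is at most $C\la^2\sqrt{r_1/r_2}$. The product is at most $C\la^{17}r$.

\textbf{Step 3: $\sum_v\P(\mathsf N_v)\le C\la^5\,\P(E)$.} By (c), the exponents in \eqref{e:CM} for the two shifts are $O(\la^{-1/2})$ on $\mathsf N_v$. So $\P(\mathsf N_v)$ is at most twice the probability of its image. By (d), this image lies in $E$. Since $\tilde A-\chi=A-\tau_v$, conditions (a) and (b) show that one of the points
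\[
\inf\{u:F^+(u)>(\tilde A-\chi)(u)\},\qquad\sup\{u:F^-(u)>(\tilde A-\chi)(u)\}
\]
lies within $2r_1$ of $v$. These points are read off the raised configuration without reference to $v$. So a configuration belongs to at most $Cr_1/r=C\la^5$ of the images.

The three steps together prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:core}]
We zoom in on $X$ and stop at the first scale where the barriers are far away. Consider half-open dyadic intervals $I\subset[-K,K)$ of length $r\in[r_0,1]$. Call $I$ \textbf{clear} if at both endpoints of $I^*$ we have $A\ge\sup_{I^*}F+\la\sqrt r$ and $A'\ge\sup_{I^*}F'+\la\sqrt r$. Let $\mathsf S_I$ be the event that
\begin{itemize}
\item $I$ is clear, and no larger dyadic interval of length at most $1$ containing $I$ is clear;
\item $A$ and $A'$ each change by at most $3\la\sqrt r$ between the endpoints of $I^*$;
\item $\sup(F^+-A)<0$ to the left of $I^*$ and $\sup(F^--A)<0$ to its right, and likewise with primes.
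\end{itemize}
This event does not involve $T$ or the values of $A,A'$ in the interior of $I^*$.

Condition on the two ensembles apart from these values, and suppose $\mathsf S_I$ holds. Up to total variation distance $Ce^{-c\la^2}$, the functions $A,A'$ on $I^*$ are free bridges, and they stay at least $\la\sqrt r/2$ above $F,F'$. When they do, $\Delta,\Delta'<0$ on $I^*$. Then by \eqref{e:profile}, $(f,f')$ equals $(A,A')$ on $I^*$ and is fixed by the conditioning off $I^*$. Also, $X\in I^\dagger$ implies $E$. Lemma \ref{l:local}, rescaled and with $L=r/\delta$, gives
\begin{equation}\label{e:oneI}
\big|\E[\xi-m;\ E,\mathsf S_I,X\in I]\big|\le\frac{\la^C\delta}{r}\,\P(E,\mathsf S_I,X\in I^\dagger)+C\delta^{-1}e^{-\la}\,\P(\mathsf S_I).
\end{equation}
Given $\mathsf S_I$, with probability at least $1/2$ the points $z$ and $w$ are the unique maximizers in \eqref{e:profile} and its primed version at the center of $I$. These events are disjoint for different $(z,w)$, so $\sum_{z,w}\P(\mathsf S_I)\le2$. The last terms in \eqref{e:oneI} thus have a negligible sum over $I,z,w$.

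On $E\cap\Reg\cap\{|X|\le K+3\}$, if $X\in I^*$ and $I$ is not clear, then $\mathsf T_{|I|}$ occurs. Applying this to the parent of $I$ and using Lemma \ref{l:touch}, for $r\le1/2$ we get
\[
\sum_{|I|=r}\P(E,\mathsf S_I,X\in I^\dagger)\le C\P(\mathsf T_{2r})+C\P(E\setminus\Reg)\le\la^Cr\,\P(E)+C\P(E\setminus\Reg).
\]
For $r=1$ the final bound is trivial.

The events $\mathsf S_I\cap\{X\in I\}$ are disjoint. They cover $E\cap\Reg\cap\{X\in[-K,K)\}$ except for a subset of $\mathsf T_{r_0}$, which has probability at most $\la^C\delta\,\P(E)$. Each of the at most $C\log(2/\delta)$ scales contributes at most $\la^C\delta\,\P(E)$ to the sum of \eqref{e:oneI}, up to terms with a negligible sum over $z,w$. We may assume $\log(2/\delta)\le\la$, since otherwise constants are negligible. The proposition follows.
\end{proof}

Proposition \ref{p:core} concerns a bounded spatial window, while a long geodesic can lie in very many such windows. The landscape outside the strip singles out a small number of them.

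\begin{lemma}\label{l:candidates}
Let $\pi$ be a fixed geodesic, and let $[a,b]$ lie in the interior of its domain, with $2\le b-a\le3$. For each $k\ge2$ there is a union $\mathcal J$ of at most $e^{k^4}$ disjoint half-open unit intervals, determined by the landscape off $(a,b)$, with $\P(\pi(a)\notin\mathcal J)\le Ce^{-ck^3}$.
\end{lemma}

\begin{proof}
By a shear we may assume that the tilt is zero. We may also take $k$ large. Let $p,q$ be the endpoints of $\pi$, and let $M_*$ be the maximum of $G(x,y)=\cL(p;x,a)+\cL(y,b;q)$ over $|x-y|\le k$. Let $\mathcal J$ be the union of the intervals $[j,j+1)$ that contain the first coordinate of such a pair with $G(x,y)\ge M_*-3k^2$.

By Theorem \ref{t:dsv}(ii), the event $\mathsf A=\{|\pi(b)-\pi(a)|\le k,\ W_\pi(b)-W_\pi(a)\le k^2\}$ fails with probability at most $Ce^{-ck^3}$. The maximizer of $G$ is independent of the strip, so off an event of the same size, $\cL(p;q)\ge M_*-2k^2$. When both events hold, $\pi(a)\in\mathcal J$.

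Suppose $\mathcal J$ has more than $e^{k^4}$ intervals. Choose $\lfloor e^{k^4}/k^3\rfloor$ of the associated pairs $(x,y)$, with first coordinates at mutual distance at least $2k^2$. Each has $\cL(x,a;y,b)>4k^2$ with conditional probability at least $e^{-Ck^3}$. By Lemma \ref{l:mixing}, these events are pairwise independent up to an error $Ce^{-ck^6}$. By Chebyshev's inequality, one of them occurs with conditional probability at least $1/2$. Then $\cL(p;q)>M_*+k^2$, so $\mathsf A$ fails. Thus $\mathcal J$ is too large with probability at most $2\P(\mathsf A^c)$. In that case we replace it by the empty set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:decor}]
By the tower property and scaling, assume $J=[0,\e]$, $a=-1$ and $b=1+\e$, where $\e=1/l$. Then $\delta=l^{-2/3}$. First let $|\phi|\le1$, and put $\xi=\phi(\pi^J)$. Let $\mathcal O$ be generated by the landscape off $(a,b)$, and let
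\[
\Theta=\E[\xi-m\mid\mathcal O,\pi(a),\pi(b)].
\]
This conditioning contains $\cG_{a,b}$. Let $\mathsf A$ be the event that $|\pi(\e)-\pi(0)|\le\la^3\delta$ and that $|\pi-\pi(a)|\le K-3$ on $[a,b]$. By \eqref{e:tails}, $\P(\mathsf A^c)$ is negligible when $\la\ge C(1+\theta)^{8}$.

Condition on $\mathcal O$, and let $f_0,g_0$ be the weight profiles at times $a,b$ from the two endpoints of $\pi$. Restrict them to $D=N^{-1}\Z\cap[-N,N]$, perturb them generically by at most $1/N$, and let $N\to\infty$. On $\mathsf A$, the maximizer of \eqref{e:discrete} converges to $(\pi(a),\pi(0),\pi(\e),\pi(b))$, and by (G1) the value of $\xi$ converges too. Hence Proposition \ref{p:core} gives
\begin{equation}\label{e:tested}
\big|\E[\Theta\psi\mid\mathcal O]\big|\le\la^C\delta\,\E\big[|\psi|\bigm|\mathcal O\big]+\la^C\,\P(\mathsf A^c\mid\mathcal O)+C\delta^{-C}e^{-\la^c}
\end{equation}
for continuous $\psi=\psi(\pi(a),\pi(b))$ with $|\psi|\le1$ and support in $[-1,2]\times[-K,K]$. By approximation, \eqref{e:tested} holds for all measurable $|\psi|\le1$ that vanish unless $\pi(a)\in[0,1)$. By translation, $[0,1)$ may be replaced by any $\mathcal O$-measurable unit interval.

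Take $\psi=\operatorname{sgn}(\Theta)\mathbf 1(|\Theta|>\la^C\delta)$ on each interval of $\mathcal J$ from Lemma \ref{l:candidates}, with $k$ a small enough power of $\la$. Summing shows that $\E(|\Theta|-\la^C\delta)^+$ is negligible. As $|\Theta|\le2$,
\[
\|\Theta\|_p\le\la^C\delta+2\big(C\delta^{-C}e^{-\la^c}\big)^{1/p}.
\]
Choosing $\la=C_p((1+\theta)\log(2+l))^{C}$ gives the desired bound with $m$ in place of $\E\phi(\Gamma)$. Taking expectations and letting $l\to\infty$, Theorem \ref{t:dsv}(i) shows that $m=\E\phi(\Gamma)$.

For a general test function, truncate $\phi$ at $\pm\la$ and divide by $\la$. By \eqref{e:tails}, which also holds for $\Gamma$, the truncation costs at most $C_p\delta$ in $L^p$ once the constants in $\la$ are large enough.
\end{proof}

\section{Gaussian behavior of sums}\label{s:gauss}

From here on we weaken the bound in Theorem \ref{t:decor} to $C_p(1+\theta)^Cl^{-3/5}$.

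\begin{lemma}\label{l:moments}
Let $J_0,\dots,J_{n-1}$ be consecutive intervals of equal length in the domain of a fixed geodesic $\pi$. Let $\phi_k$ be test functions and $\xi_k=\phi_k(\pi^{J_k})-\E\phi_k(\Gamma)$. Then $\|\sum_k\xi_k\|_p\le C_p(1+\theta)^C\sqrt n$ for $p\ge2$.
\end{lemma}

\begin{proof}
By time reversal we may assume that the intervals lie in the first half of the domain. Let $\E_k$ be conditional expectation given $(\pi,W_\pi)$ up to the start of $J_k$, and write $\mathsf c=C_p(1+\theta)^C$. By Theorem \ref{t:decor} and \eqref{e:tails}, $\|\E_i\xi_k\|_p\le\mathsf c(1+k-i)^{-3/5}$ for $i\le k$. With $k(j)=2^j\lfloor k/2^j\rfloor$, we have
\[
\xi_k=(\xi_k-\E_k\xi_k)+\sum_{j\ge0:\ 2^j<n}(\E_{k(j)}\xi_k-\E_{k(j+1)}\xi_k)+\E_0\xi_k .
\]
The first terms are martingale differences. The last terms have total norm at most $C\mathsf cn^{2/5}$. For fixed $j$, the sums of the middle terms over blocks of length $2^{j+1}$ are martingale differences of norm at most $C\mathsf c2^{2j/5}$. By Burkholder's inequality their total has norm at most $C_p\mathsf c\sqrt n\,2^{-j/10}$, which is summable in $j$.
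\end{proof}

For the rest of the paper we treat the two variations together. Let $\phi(\omega)$ be either $|\omega_1(1)|^{3/2}$ or $|\omega_2(1)|^3$. Let $m$ be the corresponding mean, $\nu$ or $\mu$, and let $V_\e(\gamma)$ be the corresponding variation. Put $\xi_J=\phi(\gamma^J)-m$.

A \textbf{grid sum} of mesh $\e$ over an interval $I$ is the functional $S=\sqrt\e\sum_J\xi_J$, where $J$ runs over the cells of a translate of $\e\Z$ that lie in $I$. For the grid $\e\Z$ itself,
\begin{equation}\label{e:VS}
V_\e(\gamma|_I)-m|I|=\sqrt\e\,S+O(\e).
\end{equation}

Write $\E_\infty$ for expectation when such functionals are evaluated at $\Gamma_\infty$. By Theorem \ref{t:dsv} and \eqref{e:tails}, polynomial moments converge, so Lemma \ref{l:moments} holds for $\Gamma_\infty$. Let $J'$ run over any finite family of consecutive intervals of equal length in $[|J|/2,2|J|]$, all at distance at least $l|J|$ from $J$, where $l\ge0$. Then
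\begin{equation}\label{e:covtail}
\Big|\E_\infty\Big[\xi_J\sum_{J'}\xi_{J'}\Big]\Big|\le C(1+l)^{-1/10}.
\end{equation}
Indeed, for a long geodesic of tilt zero, Theorem \ref{t:decor}, Lemma \ref{l:moments} and Cauchy--Schwarz bound the contribution of the $J'$ at distance about $2^j|J|$ by $C2^{-3j/5}2^{j/2}$. Sum over $j$ and pass to the limit.

By \eqref{e:covtail}, the series
\[
\kappa(s)=\sum_{k\in\Z}\E_\infty\big[\xi_{[0,1]}\,\xi_{[k+s,k+s+1]}\big]
\]
converges locally uniformly to a continuous even function of period $1$. The constants in Theorems \ref{t:main} and \ref{t:clt} are
\begin{equation}\label{e:constants}
\sigma^2=\kappa(0),\qquad\rho^2=\kappa(0)-\bar\kappa,\qquad\text{where }\bar\kappa=\int_0^1\kappa(s)\,ds .
\end{equation}

\begin{lemma}\label{l:cov}
Fix bounded intervals $I,I'$ and $\eta\in(0,1/4)$. For $a\in[0,n^{1-\eta}]$, let $S_a(I)$ be the grid sum over $I$ for the grid $(n+a)^{-1}\Z$. Uniformly in $a,a'$, as $n\to\infty$,
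\[
\E_\infty[S_a(I)S_{a'}(I')]=\int_{I\cap I'}\kappa((a-a')r)\,dr+O(n^{-\eta/100}).
\]
\end{lemma}

\begin{proof}
By the scale invariance of $\Gamma_\infty$, moving the endpoints of a unit interval $J$ by at most $u\le1/4$ changes $\xi_J$ by at most $Cu^{1/3}$ in $L^2$. Let $l=n^{\eta/10}$. Take a cell $J$ of the first grid, with left endpoint $r$, and rescale it to $[0,1]$. Within distance $l$, the second grid is then $Cln^{-\eta}$-close to $\Z+(a-a')r$. By \eqref{e:covtail},
\[
\E_\infty\Big[\xi_J\sum_{J'\subset I'}\xi_{J'}\Big]=\kappa((a-a')r)\mathbf 1(r\in I')+O(l^{-1/10}+l^{4/3}n^{-\eta/3}).
\]
The exceptions are $O(l)$ cells near the endpoints of $I'$, for which the left side is bounded. The same error term bounds the change in $\kappa((a-a')r)$ as $r$ ranges over $J$. Now sum over $J$.
\end{proof}

An event depending on $n$ is \textbf{overwhelming} if the probability of its complement decays faster than every power of $n$.

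\begin{lemma}\label{l:mgf}
Fix a compact interval $I$ and $b\ge1$. Let $\pi$ be a fixed geodesic whose domain contains $I$, with tilt at most $\log^bn$. Let $S$ be a linear combination of grid sums over subintervals of $I$, with meshes in $[1/(2n),1/n]$ and coefficients of total absolute value at most $4$. Then $v=\E_\infty S^2\le C|I|$. Moreover, there is an overwhelming event $G_S$ such that for any overwhelming $G\subset G_S$,
\[
\E[e^{\beta S(\pi)};G]=(1+o(1))\,e^{\beta^2v/2},\qquad|\beta|\le b\sqrt{\log n}.
\]
The bound on $\P(G_S^c)$ and the $o(1)$ term are uniform in $\pi$, $S$ and $\beta$.
\end{lemma}

\begin{proof}
The bound on $v$ is Lemma \ref{l:moments}. Split $I$ into $q=\lceil n^{1/10}\rceil$ equal blocks. Let $Y_j$ be the part of $S$ from cells inside block $j$, and let $\E_j$ be conditional expectation given $(\pi,W_\pi)$ up to the start of that block. By \eqref{e:tails}, Lemma \ref{l:moments} and Theorem \ref{t:decor}, for every $p$ and up to powers of $\log n$,
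\[
\Big\|S-\sum_jY_j\Big\|_p\lesssim\frac q{\sqrt n},\qquad\|Y_j\|_p\lesssim q^{-1/2},\qquad\sum_j\|\E_jY_j\|_p\lesssim\frac{q\,(n/q)^{2/5}}{\sqrt n}\lesssim n^{-1/25}.
\]
The first two bounds also hold for $\Gamma_\infty$. Applying \eqref{e:covtail} to $\E_\infty[Y_j(S-Y_j)]$ then gives $\sum_j\E_\infty Y_j^2=v+O(n^{-c})$.

Let $\hat Y_j$ be $Y_j$ truncated at $\pm q^{-9/20}$. All moments of $Y_j-\hat Y_j$ decay faster than any power of $n$. Now $q^{9/10}\hat Y_j^2$ is a test function of the segment over block $j$. So Lemma \ref{l:moments} gives $\|\sum_j(\hat Y_j^2-\E_\infty\hat Y_j^2)\|_p\lesssim q^{-2/5}$. Put $D_j=\hat Y_j-\E_j\hat Y_j$. By Markov's inequality, on an overwhelming event $G_S$,
\[
\sum_jD_j=S+O(n^{-c}),\qquad\sum_jD_j^2=v+O(n^{-c}),\qquad\sum_j|D_j|^3=O(n^{-c}).
\]
Let $\mathcal E_\beta$ be the product $\prod_j(1+\beta D_j)$, stopped when $\sum D_j^2$ first exceeds $v+1$. It is positive and has mean one. On $G_S$ it equals $(1+o(1))e^{\beta S-\beta^2v/2}$. Also $\mathcal E_\beta^2\le\mathcal E_{2\beta}\,e^{2\beta^2(v+2)}$, so $\E\mathcal E_\beta^2$ is at most a power of $n$. By Cauchy--Schwarz, $\E[\mathcal E_\beta;G^c]=o(1)$.
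\end{proof}

\section{Nondegeneracy}\label{s:pos}

The goal of this section is to prove that $\rho>0$. We do this by moving a geodesic inside a short time window without changing it anywhere else. Let $U$ stand for the geodesic in the case of the $3/2$-variation, and for its weight function in the cubic case. Let $\Sigma$ be the restriction of $\cL(\cdot,0;\cdot,2)$ to
\[
\mathcal R=[-1,\infty)^2\cup(-\infty,1]^2 .
\]

\begin{lemma}\label{l:surgery}
Consider the geodesic from $(0,0)$ to $(0,2)$. With positive probability, the conditional law of $U(1)$ given $\Sigma$ is not supported on a set of two points.
\end{lemma}

\begin{proof}
Let $\cS(z,x)=\cL(z,0;x,1)$, $\cS'(w,x)=\cL(x,1;w,2)$, $A=\cS(0,\cdot)$ and $A'=\cS'(0,\cdot)$. Realize $\cS$ as a function of $\cA$. Both $\Sigma$ and $U(1)$ are functions of $(\cA,\cS')$. Put $M_0=\max(A+A')$ and $b=M_0+1-\min_{[0,1]}(A+A')$.

Suppose we raise $A$ by a function $0\le\psi\le b$ supported in an interval $I\subset[0,1]$, and update $\cS$ by \eqref{e:barrier}. This has three properties.
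\begin{enumerate}
\item[(i)] $\cS$ changes by at most $b$.
\item[(ii)] If $\cS(z,\cdot)-A$ is constant on $I$, then $\cS(z,\cdot)$ increases by exactly $\psi$.
\item[(iii)] There is $x_0>1$, not depending on $\psi$, such that $\cS(z,x)$ is unchanged for $|z|\ge1$, $|x|\ge x_0$.
\end{enumerate}
To see (iii), take $z\ge1$. Nothing changes for $x<0$. Nothing changes for $x>1$ if $\cS(z,\cdot)-A$ is larger at $x$ than at $1$. By (G3) it is enough to check this for $z=1$, where it holds for large $x$ by \eqref{e:shape}. The case $z\le-1$ is symmetric.

By \eqref{e:shape} there is an integer $k\ge1$ such that for $(z,w)\in\mathcal R\setminus[-k,k]^2$, the function $\cS(z,\cdot)+\cS'(w,\cdot)$ is more than $b$ below its maximum on all of $[-x_0,x_0]$. By (G3), we can choose $I$ so that $\cS(z,\cdot)-A$ and $\cS'(w,\cdot)-A'$ are constant on $I$ for all $|z|,|w|\le k$. By (i)--(iii), the new $\Sigma$ then depends on $\psi$ only through $\max_I(A+\psi+A')$.

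As $A'$ is not constant on $I$, there are disjoint closed rational intervals $I_1,I_2,I_3\subset I$ with disjoint images under $A'$. Fix a deterministic triple that arises in this way with positive probability. Let $\psi_i$ be a tent function on $I_i$. Let $M-M_0$ be uniform on $(0,1)$ and independent of everything else, and define $t_i>0$ by
\[
\max(A+t_i\psi_i+A')=M .
\]
Then $t_i\psi_i\le b$. The maximum is a Lipschitz function of $t_i$, so $t_i$ has a conditional density given $(\cA,\cS')$. By \eqref{e:CM} and Fubini's theorem, each of the three raised configurations has a law that is absolutely continuous with respect to the original one. In particular their sheets are given by \eqref{e:barrier} for rational $z$, and by continuity for all $z$.

With positive probability the three configurations share the same $\Sigma$. Their geodesics have positions $X_i\in I_i$ and weights $M-A'(X_i)$ at time $1$, so they give three distinct values of $U(1)$. This would be impossible if $U(1)$ almost surely belonged to a two-point set determined by $\Sigma$.
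\end{proof}

\begin{proposition}\label{p:pos}
We have $0<\rho\le\sigma$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:cov}, $\bar\kappa$ is the limiting variance of the average of $S_a([0,1])$ over integers $a\in[0,n^{1-\eta}]$. So $\bar\kappa\ge0$. By \eqref{e:covtail},
\[
2(\kappa(0)-\kappa(s))=\lim_{N\to\infty}\frac1N\,\E_\infty\Big(\sum_{k=0}^{N-1}\big(\xi_{[k,k+1]}-\xi_{[k+s,k+s+1]}\big)\Big)^2\ge0 .
\]
Since $\kappa$ is continuous, it suffices to show that this limit is positive for $s=1/2$. After scaling, we compare the grids $1+4\Z$ and $3+4\Z$. Let $\pi$ be the geodesic from $(0,-T)$ to $(0,T)$. Let $\mathsf X$ be the difference of its sums $\sum_J\xi_J$ for the two grids over $[0,8N+8]$. By Theorem \ref{t:dsv}, it is enough to prove $\liminf_{T\to\infty}\Var\mathsf X\ge cN$.

Consider the slabs $[8k,8k+2]$, $1\le k\le N$. Let $\cH$ be generated by the landscape outside the slabs, and by the profiles $f_r=\cL(0,-T;\cdot,r)$ and positions $\pi(r)$ at their boundaries. Reveal the outside first, then the profiles in forward order, and then the positions in backward order. Each item is a function of at most one slab and of items already revealed. So the slabs remain independent given $\cH$. Outside the slabs $U$ is $\cH$-measurable. Therefore
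\[
\Var\mathsf X\ge c\sum_{k=1}^N\E\Var(\zeta_k\mid\cH),\qquad\zeta_k=|U(8k+1)-U(8k-3)|^\alpha+|U(8k+5)-U(8k+1)|^\alpha,
\]
where $\alpha$ is $3/2$ or $3$. We bound one term from below, after shifting its slab to $[0,2]$ and recentering space as in Theorem \ref{t:dsv}(i).

Take three landscapes that agree outside this slab, and inside it are conditionally independent copies given $\Sigma$. Let $\mathsf B$ be the event that all three geodesics lie in $(-1,1)$ at times $0$ and $2$. On $\mathsf B$, geodesic ordering shows that for every $y$, the maximum $f_2(y)=\max_z(f_0(z)+\cL(z,0;y,2))$ is attained with $(z,y)\in\mathcal R$. So the three landscapes give the same $f_2$, and hence the same data in $\cH$. It follows that
\begin{equation}\label{e:three}
6\,\E\Var(\zeta\mid\cH)\ge\E\big[\max_{i,j}(\zeta^i-\zeta^j)^2;\ \mathsf B\big].
\end{equation}

As $T\to\infty$, the three geodesics on $[0,2]$ converge jointly to the geodesics from $(B-R,0)$ to $(-B-R,2)$ in the three slabs. By Lemma \ref{l:surgery} and (G1), with positive probability there is $u\in(0,1)$ such that any three geodesics with endpoints in $(-u,u)$, one from each slab, have distinct values of $U(1)$. In each slab, $B(x)-B(y)+\cL(x,0;y,2)$ is at most a random multiple of $(1+|x|+|y|)^{1/4}$. For any $u,b>0$, the independent process $R$ satisfies $R(x)\ge b(1+|x|)^{1/4}$ for all $|x|\ge u$ with positive probability. For large $b$ this forces all endpoints into $(-u,u)$.

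So for large $T$, with probability bounded below, $\mathsf B$ holds and the three values of $U(1)-U(0)$ are bounded and uniformly separated. By \eqref{e:tails}, we may also require $U(-3)-U(0)$ and $U(5)-U(0)$ to be bounded. As $\zeta$ is a strictly convex function of $U(1)$, it cannot take the same value at three points. By compactness, the right side of \eqref{e:three} is bounded below by a positive constant that does not depend on $k$ or $N$.
\end{proof}

\section{Variations}\label{s:var}

\begin{proof}[Proof of Theorem \ref{t:clt}]
By \eqref{e:VS} we may work with grid sums. Lemma \ref{l:moments} with $p=4$ gives tightness of their linear interpolations. Apply Lemma \ref{l:mgf}, with $n=1/\e$ and fixed $\beta$, to linear combinations of grid sums over disjoint intervals. With Lemma \ref{l:cov} for $a=a'=0$, this shows that the finite-dimensional laws converge to those of Brownian motion with variance $\sigma^2=\kappa(0)$. This variance is positive by Proposition \ref{p:pos}.
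\end{proof}

For almost sure statements, we can restrict $\e$ to a net of polynomial size. Indeed, by Lemma \ref{l:modulus} every geodesic satisfies
\begin{equation}\label{e:net}
V_\e(\gamma)-V_{\e'}(\gamma)=O(\e\log^6(1/\e))\qquad\text{when }|1/\e-1/\e'|=O(\e^{10}).
\end{equation}
This is because grid points move by $O(\e^{11})$, the functions $\gamma,W_\gamma$ are H\"older-$1/4$, and at most two cells are gained or lost.

\begin{proposition}\label{p:fixed}
Let $I$ be a deterministic compact interval in the domain of a fixed geodesic $\pi$. Then the conclusion of Theorem \ref{t:main} holds almost surely for $\pi|_I$, with the constant $\rho$ from \eqref{e:constants}.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$, write $S_a=S_a(I)$ as in Lemma \ref{l:cov}, and put $v=\rho^2|I|$. Let $\mathsf A=|I|^{-1}\Z\cap[0,n^{1-\eta}]$. Let $\bar S$ be the average of $S_a$ over $a\in\mathsf A$, and let $S^*_a=S_a-\bar S$. The integral $\int_I(\kappa(ur)-\bar\kappa)\,dr$ is $O(1/(1+|u|))$, and it vanishes for nonzero $u\in|I|^{-1}\Z$. So for some $c=c(\eta)>0$, Lemma \ref{l:cov} gives
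\begin{equation}\label{e:star}
\E_\infty(S_a^*)^2=v+O(n^{-c})\ \text{ for all }a,\qquad\E_\infty S_a^*S_{a'}^*=O(n^{-c})\ \text{ for distinct }a,a'\in\mathsf A .
\end{equation}
It also gives $\E_\infty(S_a-S_{a'})^2=o(1)$, uniformly for $|a-a'|\le n^{-\eta}$.

\textbf{The upper bound.} By Lemma \ref{l:mgf}, Markov's inequality and union bounds, the following hold for $a,a'\in[0,n^{1-\eta}]$ with probability $1-O(n^{-2\eta})$:
\begin{itemize}
\item $|\bar S|\le C\sqrt{\eta|I|\log n}$;
\item $|S_a^*|\le\sqrt{2(1+3\eta)v\log n}$ for all $a\in n^{-\eta}\Z$;
\item $|S_a-S_{a'}|\le\eta\sqrt{\log n}$ for all $a\in n^{-\eta}\Z$ and $a'\in n^{-10}\Z$ with $|a-a'|\le n^{-\eta}$.
\end{itemize}
Apply this along a sequence with $n_{i+1}=n_i+n_i^{1-\eta}$. Then $n_i\asymp i^{1/\eta}$, so $\sum_in_i^{-2\eta}<\infty$. Now use the Borel--Cantelli lemma, \eqref{e:VS} and \eqref{e:net}, and let $\eta\to0$. This shows that almost surely
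\[
\limsup_{\e\to0}\frac{|V_\e(\pi|_I)-m|I||}{\sqrt{2\e\log(1/\e)}}\le\sqrt v .
\]

\textbf{The lower bound.} We use a truncated second moment argument. Define $\beta>0$ by $\beta^2v=2(1-3\eta)\log n$. Let $G$ be the intersection of the events from Lemma \ref{l:mgf} for all $S_a^*$ and $S_a^*+S_{a'}^*$ with $a,a'\in\mathsf A$. It is overwhelming. Put
\[
Z_a=e^{\beta S_a^*-\beta^2v/2}\,\mathbf 1_G\,\mathbf 1\big(|S_a^*-\beta v|\le\eta\beta v/2\big),\qquad a\in\mathsf A .
\]
By Lemma \ref{l:mgf} at $\beta(1\pm\eta/2)$, dropping the last indicator changes the mean by $O(e^{-\eta^2\beta^2v/8})$. So by \eqref{e:star}, $\E Z_a=1+o(1)$ and $\E Z_aZ_{a'}\le1+o(1)$ for $a\ne a'$. Moreover,
\[
Z_a\le e^{(1+\eta)\beta^2v/2}\le n^{1-2\eta}=o(|\mathsf A|).
\]
Hence the average of the $Z_a$ tends to $1$ in $L^2$. With probability tending to one, some $a\in\mathsf A$ therefore has
\[
S_a^*\ge(1-\eta/2)\sqrt{2(1-3\eta)v\log n}.
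\]
The variables $\bar S$ are tight. Events with probabilities tending to one occur infinitely often almost surely. Letting $\eta\to0$ shows that the upper limit in Theorem \ref{t:main} is at least $\rho$. The same argument applies to $-S_a$.
\end{proof}

By (G2), Proposition \ref{p:fixed} covers the interior of every geodesic. To reach the endpoints we need a bound that holds for uncountably many geodesics at once.

\begin{lemma}\label{l:all}
There is a constant $C_0$ such that the following holds for large $n$. Let $S$ be a grid sum of mesh $1/n$ over $[1,2]$. With probability at least $1-n^{-60}$, we have $|S(\gamma)|\le C_0\sqrt{\log n}$ for every geodesic $\gamma:[0,3]\to\R$ with $|\gamma(0)|,|\gamma(3)|\le\log^5n$ that is the only geodesic between its endpoints.
\end{lemma}

\begin{proof}
Let $\cS(z,x)=\cL(x,0;z,1)$ and $\cS'(w,y)=\cL(w,2;y,3)$. Take $\la$ to be a large fixed power of $\log n$, with $K=\lceil\sqrt\la\,\rceil\ge\log^5n$ and $\delta=\la^{-8}$. With overwhelming probability \eqref{e:reg} holds, and all geodesics on $[0,3]$ with endpoints in $[-K-1,K+1]$ stay in $[-2K,2K]$.

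Let $D\subset[-2K,2K]$ be finite. Call $(z,w)\in D^2$ \emph{optimal} for $(x,y)$ if it maximizes
\[
\cS(z,x)+\cL(z,1;w,2)+\cS'(w,y)+e(z,w),
\]
where $e$ is a small deterministic perturbation. We choose $e$ so that almost surely there are no ties for $(x,y)\in(\delta\Z)^2$. Call $(z,w)$ \emph{bad} if the geodesic from $(z,1)$ to $(w,2)$ has $|S|>C_0\sqrt{\log n}$.

Fix $z,w\in D$ and $x_0,y_0\in\delta\Z\cap[-K-1,K+1]$. Let $\mathsf N$ be the event that \eqref{e:reg} holds and that $(z,w)$ is bad and optimal for some $(x,y)$ with $|x-x_0|,|y-y_0|\le\delta$. Raise the rows $\cS(z,\cdot)$ and $\cS'(w,\cdot)$, viewed as top lines, by the plateau $\chi$ from Lemma \ref{l:touch}. For $\zeta\in D\setminus\{z\}$, put $\Delta_\zeta=\cS(\zeta,\cdot)-\cS(z,\cdot)$. By \eqref{e:barrier} and \eqref{e:reg}, its new value satisfies
\[
\tilde\Delta_\zeta(x_0)\le\Delta_\zeta(x)\vee\big(\Delta_\zeta(x_0)-\la^{-2}\big)=\Delta_\zeta(x).
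\]
The same holds for $\cS'$. So in the raised configuration $(z,w)$ is optimal for $(x_0,y_0)$. The exponents in \eqref{e:CM} are $O(1/\la)$, and therefore
\[
\P(\mathsf N)\le2\,\P\big((z,w)\text{ is bad and optimal for }(x_0,y_0)\big).
\]

Sum over $z,w,x_0,y_0$, and let $D$ become dense while $e\to0$. For any pair $(x,y)$ joined by a unique geodesic $\gamma$ that stays in $[-2K,2K]$, the optimal pairs converge to $(\gamma(1),\gamma(2))$. By (G1), the values of $S$ converge as well. By Fatou's lemma, the event in the statement fails with probability at most
\[
\la^C\max_{x_0,y_0}\P\big(|S(\pi_{x_0,y_0})|\ge C_0\sqrt{\log n}\big)+o(n^{-60}),
\]
where $\pi_{x_0,y_0}$ is the fixed geodesic from $(x_0,0)$ to $(y_0,3)$. Lemma \ref{l:mgf} with $\beta=\pm\sqrt{\log n}$ makes this less than $n^{-60}$ when $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $\mathcal D_\e(\gamma|_I)=V_\e(\gamma|_I)-m|I|$, and first let $\e$ run through the values $k^{-1/11}$, $k\in\mathbb N$. Consider dyadic intervals $Q\subset[-1/\e,1/\e]$ with $\e^{2/3}\le|Q|\le1$, and spatial centers in $|Q|^{2/3}\Z\cap[-1/\e,1/\e]$. There are at most $\e^{-5}$ such choices for small $\e$. For each one, apply Lemma \ref{l:all}, rescaled so that $[1,2]$ becomes $Q$, with $n=|Q|/\e\ge\e^{-1/3}$. The total failure probability is at most $\e^{15}$, which is summable in $k$.

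Work on the almost sure event that there are finitely many failures, that (G2) and Lemma \ref{l:modulus} hold, and that Proposition \ref{p:fixed} holds for all rational endpoints and rational intervals. Let $\gamma:[s,t]\to\R$ be any geodesic. Call a closed dyadic interval $Q$ \emph{inner} if its concentric triple lies in $(s,t)$. By (G2) and Lemma \ref{l:modulus}, for small $\e$ the restriction of $\gamma$ to this triple is covered by Lemma \ref{l:all}. Thus
\[
|\mathcal D_\e(\gamma|_Q)|\le2C_0\sqrt{|Q|\,\e\log(1/\e)}\qquad\text{for all inner $Q$ with }\e^{2/3}\le|Q|\le1 .
\]

Let $I_j$ be the union of the inner intervals of length $2^{-j}$. For large $j$ this is a rational interval, and it misses at most $4\cdot2^{-j}$ of $[s,t]$. Moreover, $I_{j+1}$ is obtained from $I_j$ by adding a bounded number of inner intervals of length $2^{-j-1}$. Sum the last display over these added intervals, down to length $\e^{2/3}$. This accounts for all but $O(\e^{-1/3})$ cells, and by Lemma \ref{l:modulus} each remaining cell contributes $O(\e\log^6(1/\e))$. For fixed large $j$ we obtain
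\[
|\mathcal D_\e(\gamma)-\mathcal D_\e(\gamma|_{I_j})|\le C2^{-j/2}\sqrt{\e\log(1/\e)}+O\big(\e^{2/3}\log^6(1/\e)\big).
\]
By \eqref{e:net}, this extends to all small $\e$. By (G2), $\gamma|_{I_j}$ is part of a geodesic with rational endpoints. So the upper and lower limits of $\mathcal D_\e(\gamma|_{I_j})/\sqrt{2\e\log(1/\e)}$ are $\pm\rho\sqrt{|I_j|}$. Let $j\to\infty$. Since $\rho>0$ by Proposition \ref{p:pos}, the theorem follows.
\end{proof}

\section{Open problems}

The proofs give no numerical information about the function $\kappa$.

\begin{problem}
Compute $\sigma_i$ and $\rho_i$. Is $\rho_i<\sigma_i$?
\end{problem}

Theorem \ref{t:clt} treats each of the two variations separately.

\begin{problem}
Determine the limiting correlation between the errors in $V_{3/2,\e}(\pi)$ and $V_{3,\e}(W_\pi)$.
\end{problem}

\end{document}
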